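\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}
\setlist[enumerate,1]{itemsep=1pt,topsep=4pt}

\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\DeclareMathOperator{\ran}{ran}
\newcommand{\B}{\mathcal B}
\newcommand{\PPhi}{\widetilde{\Phi}}
\newcommand{\NN}{\widetilde{\mathrm N}}
\newcommand{\XX}{\widetilde{X}}
\newcommand{\nnu}{\widetilde{\nu}}
\newcommand{\K}{\mathsf K}
\newcommand{\R}{\mathsf R}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Granger--Johansen\\ Representation Theorem in Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-2em}

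\begin{abstract}
We give a short, self-contained proof of Seo's representation theorems for I(1) and I(2) autoregressive (AR) processes in a Banach space. The proof rests on one criterion: the inverse of the AR polynomial has a pole of order at most $d$ at the unit root exactly when a triangular system of $d+1$ linear equations is solvable for every right-hand side. This follows from the open mapping theorem in a few lines. Writing the system out for the companion form gives the direct sum conditions. Writing it out for the AR polynomial gives the Johansen conditions, and its solution gives the coefficients of the stochastic trends. The same criterion shows that these conditions are necessary for integrated solutions to exist. No subspace is assumed to be closed or to have a closed complement.
\end{abstract}

\section{Introduction}\label{sintro}

The Granger--Johansen representation theorem says when an autoregressive (AR) law of motion with a unit root has I(1) or I(2) solutions, and it splits those solutions into stochastic trends and a stationary remainder. In Euclidean space it goes back to \citet{EG87} and \citet{J91,J92}. \citet{Sch91} observed that the order of integration is governed by the pole at $z=1$ of the inverse of the AR polynomial $\Phi(z)$. Hilbert space versions were obtained by \citet{BSS17}, \citet{BS20} and \citet{FP20}.

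\citet{Seo23a} proved the theorem in a Banach space with no compactness or Fredholm assumption on $\Phi(z)$. For $d=1$ and $d=2$, he shows that three things are equivalent: a pole of order $d$, a direct sum condition on the companion form, and a generalization of Johansen's I($d$) condition. He also shows that I($d$) solutions exist precisely in this case, and computes their trend coefficients. These results, Propositions 3.2--3.7 of his paper, are our subject.\footnote{Numbered references to \citet{Seo23a}, and our remarks on its statements, concern the version arXiv:1712.08748.} Their proofs are long. They use a contour integral calculus for Laurent coefficients, an ergodic theorem of \citet{LM95}, and block operator matrices that carry complementary subspaces between the state space and the companion space.

This paper derives all of these results from one question. Given a vector $y$, is there a polynomial $x(w)$ with
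\[
\Phi(1+w)\,x(w)=w^d y+O(w^{d+1})\,?
\]
If there is one for every $y$, the open mapping theorem lets us choose it with coefficients of size $O(\|y\|)$. The error term can then be absorbed, which gives $\|\Phi(1+w)^{-1}\|=O(|w|^{-d})$. This single estimate excludes both poles of higher order and essential singularities. Each of Seo's conditions turns out to be a way of saying that the answer is yes, and the trend coefficients can be read from $x(w)$. The rest is linear algebra and elementary complex analysis.

The argument also proves somewhat more. Seo's complementation assumptions can be dropped, and the injectivity in Johansen's conditions follows from surjectivity. Three details of the original statements need care: the initial values, the innovations in the definition of I($d$), and one sign. They are discussed in Remarks \ref{reminit}, \ref{reminno} and \ref{remsign}.

Section \ref{spole} fixes the setting and states the criterion. Section \ref{srep} compares our approach with earlier ones and states the representation theorems, and Section \ref{sconclude} concludes. Appendix \ref{appA} lists the standard facts that we use, and Appendix \ref{appB} contains all the proofs.

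\section{Integrated processes and poles in Banach spaces}\label{spole}

\subsection{Notation}

Let $\B$ be a separable complex Banach space, $\B'$ its dual, and $\mathcal L(\B)$ the algebra of bounded operators on $\B$. Let $\mathfrak L^2(\B)$ be the space of $\B$-valued random variables with mean zero and finite second moment. We write $L$ for the lag operator, $\Delta=1-L$, and $D_r=\{z\in\mathbb C:|z|<r\}$.

Direct sums, complements and projections are understood in the algebraic sense. Thus every subspace $V$ has a complement $V_\complement$, and every linear map $A$ has a generalized inverse $A^g$ for each choice of complements of its range and kernel (Appendix \ref{appA}). These maps need not be bounded.

\subsection{I($d$) solutions}

Let $\{\varepsilon_t\}_{t\in\mathbb Z}\subset\mathfrak L^2(\B)$ be iid with positive definite covariance, meaning that $E|f(\varepsilon_0)|^2>0$ for every nonzero $f\in\B'$. A \emph{solution} is a sequence $\{X_t\}_{t\geq -p+1}\subset\mathfrak L^2(\B)$ such that
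\begin{equation}\label{arlaw}
\Phi(L)X_t=\varepsilon_t\quad(t\geq1),\qquad \Phi(z)=I-\sum_{j=1}^p\Phi_jz^j,\quad \Phi_j\in\mathcal L(\B).
\end{equation}

\begin{definition}\label{defid}
For $d\in\{1,2\}$, a solution is I($d$) if $\Delta^dX_t=\Theta(L)\varepsilon_t$ for all large $t$, where $\Theta(z)=\sum_{j\geq0}\Theta_jz^j$ has coefficients in $\mathcal L(\B)$, $\sum_j j^d\|\Theta_j\|<\infty$ and $\Theta(1)\neq0$.
\end{definition}

\subsection{Characterization of the pole order}

Let $\mathcal E$ be a complex Banach space and let $A(w)=\sum_{i\geq0}A_iw^i$ be a polynomial with coefficients in $\mathcal L(\mathcal E)$. For $d\geq1$, call $(x_0,\ldots,x_d)\in\mathcal E^{d+1}$ a \emph{$d$-chain for $y$} if
\begin{equation}\label{chain}
\sum_{j=0}^kA_{k-j}x_j=0\quad(0\leq k<d),\qquad \sum_{j=0}^dA_{d-j}x_j=y.
\end{equation}
Equivalently, $x(w)=\sum_{j=0}^dx_jw^j$ satisfies $A(w)x(w)=w^dy+O(w^{d+1})$.

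\begin{proposition}\label{propchain}
Suppose that $A(w)$ is invertible for all small $w\neq0$. Then $w^dA(w)^{-1}$ extends holomorphically to $w=0$ if and only if every $y\in\mathcal E$ has a $d$-chain. In that case, write $w^dA(w)^{-1}=U_0+wU_1+O(w^2)$. Every $d$-chain for $y$ then satisfies
\begin{equation}\label{readoff}
U_0y=x_0,\qquad U_1y=x_1-U_0(A_{d+1}x_0+A_dx_1+\cdots+A_1x_d).
\end{equation}
\end{proposition}

The chain is not required to depend on $y$ linearly or continuously. This is why algebraic complements will be enough.

\section{Representation of I(1) and I(2) autoregressive processes}\label{srep}

Our only assumption on the AR polynomial is the following.

\begin{assumption}[Unit root]\label{assu}
For some $\eta>0$, $\Phi(z)$ is invertible for all $z\in D_{1+\eta}\setminus\{1\}$, and $\Phi(1)$ is not invertible.
\end{assumption}

The singularity of $\Phi(z)^{-1}$ at $z=1$ is not removable, since a limit there would be an inverse of $\Phi(1)$. We denote its order by $\kappa\in\{1,2,\ldots,\infty\}$, where $\kappa=\infty$ means an essential singularity.

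\subsection{Relations with the literature}

The main difficulty in infinite dimensions is to deduce a bound on $\kappa$ from a condition on the coefficients of $\Phi$. Under a Fredholm assumption, $\kappa$ is finite by the analytic Fredholm theorem. \citet{BS20}, \citet{FP20} and \citet{Seo23b} start from this fact, as does the recent factorization proof of \citet{Seo25}. That route is closed in the present setting.

\citet{HBFBA25} give a representation in Banach space for every $\kappa\leq\infty$, with no complementation assumptions, and recover the I(1) and I(2) representations as special cases; see also \citet{HB26}. They work from the Laurent series of the resolvent, using the fundamental equations and spectral projections of \citet{AHP14}. \citet{St23} determines the pole order of a non-Fredholm operator function from its Jordan chains. He does so by constructing a diagonalization as a formal power series, and proving its convergence when the relevant subspaces have closed complements. For the I(1) and I(2) theorems, Proposition \ref{propchain} makes these theories unnecessary.

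The ideas behind Proposition \ref{propchain} are classical, and we do not claim the criterion as a new fact of operator theory. The homogeneous equations in \eqref{chain} define Jordan chains, and the vectors that have a $d$-chain are the ``leading coefficients'' of \citet{St23}. For matrices, such block Toeplitz systems were used by \citet{SM69}, \citet{H82} and \citet{AHH01}. Poles were characterized through ascent and descent by \citet{Lay70} for a single operator, and by \citet{Bart74} for operator functions. The absorption step is the familiar proof that surjectivity survives small perturbations. Solving the law of motion through its companion form, with explicit initial values, follows \citet{Han05} and \citet{HBFBA25}, and the I(2) formulas are those of \citet{J09} as extended by \citet{BS20} and \citet{Seo23a}. Our contribution is the reduction of the whole representation theorem to Proposition \ref{propchain}, together with a direct proof of that proposition.

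\subsection{Linearization of the AR polynomial}

Define the companion operator $T$ on $\B^p$ by
\[
T(x_1,\ldots,x_p)=\Big(\sum_{j=1}^p\Phi_jx_j,\;x_1,\ldots,x_{p-1}\Big),\qquad \PPhi(z)=I-zT,\qquad S=\PPhi(1)=I-T.
\]
Let $\Pi(x_1,\ldots,x_p)=x_1$ and $\Pi^*x=(x,0,\ldots,0)$. With $\XX_t=(X_t,\ldots,X_{t-p+1})$, the law \eqref{arlaw} becomes $\XX_t=T\XX_{t-1}+\Pi^*\varepsilon_t$. Following \citet{Seo23a}, we write the Laurent series at $z=1$, whose existence is part of the next result, as
\[
\PPhi(z)^{-1}=-\sum_{j<0}\NN_j(z-1)^j+H(z),\qquad\text{and set}\qquad P=\NN_{-1}T.
\]
Here $H(z)$ is the holomorphic part.

\begin{proposition}\label{proplin}
Suppose that Assumption \ref{assu} holds.
\begin{enumerate}[\normalfont(i)]
\item $\PPhi(z)$ is invertible on $D_{1+\eta}\setminus\{1\}$, and $\Phi(z)^{-1}=\Pi\PPhi(z)^{-1}\Pi^*$. The singularity of $\PPhi(z)^{-1}$ at $z=1$ has order $\kappa$.
\item For $d\in\{1,2\}$, $\kappa\leq d$ if and only if $\B^p=\ran S+\ker S^d$.
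\item If $\kappa\leq2$, then $P$ is the projection onto $\ker S^\kappa$ along $\ran S^\kappa$, it commutes with $T$, $\NN_{-2}=SP$, and
\begin{equation}\label{laurent}
\PPhi(z)^{-1}=-\frac{\NN_{-2}}{(1-z)^2}+\frac{\NN_{-2}+P}{1-z}+H(z),\qquad H(z)=\sum_{j=0}^\infty T^j(I-P)z^j.
\end{equation}
The Maclaurin series of $H(z)$ and of $(1-z)^\kappa\PPhi(z)^{-1}$ converge on $D_{1+\eta}$.
\end{enumerate}
\end{proposition}

When $\kappa\leq2$, we put
\begin{equation}\label{upsilon}
\Upsilon_{-2}=-\Pi\NN_{-2}\Pi^*,\qquad \Upsilon_{-1}=\Pi(\NN_{-2}+P)\Pi^*,\qquad \nnu_t=\sum_{j=0}^\infty T^j(I-P)\Pi^*\varepsilon_{t-j},\qquad \nu_t=\Pi\nnu_t.
\end{equation}
The norms $\|T^j(I-P)\|$ decay geometrically, so $\nu_t=\Pi H(L)\Pi^*\varepsilon_t$ is a stationary sequence in $\mathfrak L^2(\B)$. By \eqref{laurent},
\begin{equation}\label{laurentphi}
\Phi(z)^{-1}=\Upsilon_{-2}(1-z)^{-2}+\Upsilon_{-1}(1-z)^{-1}+\Pi H(z)\Pi^*.
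\end{equation}

\begin{proposition}\label{propsol}
Suppose that Assumption \ref{assu} holds.
\begin{enumerate}[\normalfont(i)]
\item If $\kappa\leq2$, every solution satisfies
\begin{equation}\label{rep}
X_t=\tau_0+\tau_1t+\Upsilon_{-2}\sum_{r=1}^t\sum_{s=1}^r\varepsilon_s+\Upsilon_{-1}\sum_{s=1}^t\varepsilon_s+\nu_t+\rho_t,\qquad t\geq0,
\end{equation}
where $\tau_0=\Pi P\XX_0$, $\tau_1=-\Pi\NN_{-2}\XX_0$ and $\rho_t=\Pi T^t(I-P)(\XX_0-\nnu_0)$. The term $\rho_t$ decays geometrically, and it vanishes identically if $(I-P)\XX_0=\nnu_0$.
\item For $d\in\{1,2\}$, an I($d$) solution exists if and only if $\kappa=d$.
\end{enumerate}
\end{proposition}

\begin{remark}\label{reminit}
\citet{Seo23a} writes \eqref{rep} without $\rho_t$. As usual in this literature, that presumes that the stable component starts in its stationary state; compare \citet{HBFBA25}. Some restriction is unavoidable. If the representation holds without $\rho_t$ for any $\tau_0$ and $\tau_1$, then $\rho_t$ is affine in $t$ and tends to zero, so it is zero. This fails, for example, when $p=1$, $\Phi_1=\mathrm{diag}(1,1/2)$ and $X_0=0$. Formula \eqref{rep} covers all initial values.
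\end{remark}

\begin{remark}\label{reminno}
Definition \ref{defid} uses the innovations of \eqref{arlaw}. Seo's nonexistence statements must be read in this way, as the following example shows. Let $V$ be the Volterra operator on $L^2[0,1]$. \citet{Ts03} proves that $\|V(I-V)^j\|=O(j^{-1/2})$, so $\|V^6(I-V)^j\|=O(j^{-3})$. On $L^2\times L^2$, take $p=1$, $\Phi_1(x,y)=(x+y,(I-V)y)$ and $\varepsilon_t=(e_t,V^6e_t')$, where $(e_t,e_t')$ is iid with positive definite covariance. Assumption \ref{assu} holds and $\ran S$ is closed, but $\ran S+\ker S=L^2\times\ran V$ is not the whole space. Yet $y_t=\sum_j(I-V)^jV^6e'_{t-j}$ and $\Delta x_t=y_{t-1}+e_t$ define a solution that is I(1) with respect to $(e_t,e_t')$.
\end{remark}

\subsection{Representation of I(1) autoregressive processes}

From now on, let $A_j=\Phi^{(j)}(1)/j!$, so that $\Phi(1+w)=\sum_jA_jw^j$. Choose complements $[\ran A_0]_\complement$ and $[\ker A_0]_\complement$, and let $Q_1$ be the projection onto $[\ran A_0]_\complement$ along $\ran A_0$. Johansen's I(1) condition concerns the map
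\[
\Lambda_1:\ker A_0\to[\ran A_0]_\complement,\qquad \Lambda_1x=Q_1A_1x.
\]
The corresponding condition on the companion form is the following.

\medskip\noindent\textbf{I(1) condition}: $\B^p=\ran S\oplus\ker S$.

\medskip\noindent The next result contains Propositions 3.2--3.4 of \citet{Seo23a}.

\begin{proposition}\label{propi1}
Under Assumption \ref{assu}, the following are equivalent.
\begin{enumerate}[\normalfont(i)]
\item $\kappa=1$.
\item $P$ is the projection onto $\ker S$ along $\ran S$.
\item The I(1) condition holds.
\item $\Lambda_1$ is bijective for every choice of complements.
\item $\Lambda_1$ is surjective for some choice of complements.
\item An I(1) solution exists.
\end{enumerate}
In this case $(1-z)\PPhi(z)^{-1}=P+(1-z)H(z)$, and \eqref{rep} holds with $\tau_1=0$, $\Upsilon_{-2}=0$ and, for every choice of complements,
\begin{equation}\label{ups1}
\Upsilon_{-1}=\Pi P\Pi^*=-\Lambda_1^{-1}Q_1.
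\end{equation}
In particular, $\ran\Upsilon_{-1}=\ker\Phi(1)$ and $\ker\Upsilon_{-1}=\ran\Phi(1)$.
\end{proposition}

\begin{remark}\label{remsign}
The minus sign in \eqref{ups1} is missing from Proposition 3.4 of \citet{Seo23a}, although the identities in its proof imply it. For $\Phi(z)=\mathrm{diag}(1-z,1)$ with the coordinate complements, $\Lambda_1=-1$ and $\Upsilon_{-1}=\mathrm{diag}(1,0)$.
\end{remark}

\subsection{Representation of I(2) autoregressive processes}

Let $\K=\ker\Lambda_1=\{x\in\ker A_0:A_1x\in\ran A_0\}$ and $\R=\ran\Lambda_1$. Choose further complements so that $\ker A_0=\K\oplus\K_\complement$ and $[\ran A_0]_\complement=\R\oplus\R_\complement$. Then
\[
\B=\ran A_0\oplus\R\oplus\R_\complement=[\ker A_0]_\complement\oplus\K_\complement\oplus\K.
\]
Let $Q_2$ and $P_\K$ be the projections onto $\R_\complement$ and $\K$ in these two decompositions. Let $G_0=A_0^g$. Let $G_1$ be the inverse of $\Lambda_1:\K_\complement\to\R$, extended by zero on $\ran A_0\oplus\R_\complement$; this is $\mathrm M_1^g$ in Seo's notation. Put
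\[
M_2=A_2-A_1G_0A_1,\qquad M_3=A_3-A_1G_0A_1G_0A_1.
\]
Johansen's I(2) condition concerns the map
\[
\Lambda_2:\K\to\R_\complement,\qquad \Lambda_2x=Q_2M_2x.
\]
For the companion form, let $\mathcal K=\ran S\cap\ker S$ and let $S^g$ be a generalized inverse of $S$.

\medskip\noindent\textbf{I(2) condition}: $\mathcal K\neq\{0\}$ and $\B^p=(\ran S+\ker S)\oplus S^g\mathcal K$.

\medskip\noindent The next result contains Propositions 3.5--3.7 of \citet{Seo23a}.

\begin{proposition}\label{propi2}
Suppose that Assumption \ref{assu} holds and that the I(1) condition fails. Then the following are equivalent.
\begin{enumerate}[\normalfont(i)]
\item $\kappa=2$.
\item The I(2) condition holds for every choice of $S^g$.
\item The I(2) condition holds for some choice of $S^g$.
\item $\Lambda_2$ is bijective for every choice of complements.
\item $\Lambda_2$ is surjective for some choice of complements.
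\item An I(2) solution exists.
\end{enumerate}
In this case \eqref{laurent} and \eqref{rep} hold, and $\ran\NN_{-2}=\mathcal K$. For every choice of complements, $\Upsilon_{-2}=\Lambda_2^{-1}Q_2$, which has range $\K$, and
\begin{equation}\label{ups2}
\begin{split}
\Upsilon_{-1}={}&-G_1+(G_0A_1+G_1M_2)\Upsilon_{-2}+\Upsilon_{-2}(A_1G_0+M_2G_1)\\
&+\Upsilon_{-2}\big(M_3-M_2G_0A_1-A_1G_0M_2-M_2G_1M_2\big)\Upsilon_{-2}.
\end{split}
\end{equation}
The four terms in \eqref{ups2} are, in order, the blocks $(I-P_\K)\Upsilon_{-1}(I-Q_2)$, $(I-P_\K)\Upsilon_{-1}Q_2$, $P_\K\Upsilon_{-1}(I-Q_2)$ and $P_\K\Upsilon_{-1}Q_2$.
\end{proposition}

\begin{remark}\label{remclosed}
\citet{Seo23a} assumes that $\ran A_0$, $\ker A_0$, $\R$ and $\K$ are the ranges of bounded projections. With the corresponding closed complements, all the maps above are bounded, and ``bijective'' means boundedly invertible. Closed complements then exist in $\B^p$ as well (Appendix \ref{appclosed}). Since our conditions hold either for all choices of complements or for none, Propositions \ref{propi1} and \ref{propi2} give his statements on restricting to closed ones.
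\end{remark}

\section{Concluding remarks}\label{sconclude}

The direct sum conditions and the Johansen conditions express the solvability of the same triangular system, written once for $\PPhi$ and once for $\Phi$. An integrated solution supplies a solution of that system, and a solution of the system supplies the trend coefficients. Topology enters the characterization of the pole only through one use of the open mapping theorem. Proposition \ref{propchain} holds for every $d$, so conditions for higher orders of integration can be sought by continuing the elimination in \eqref{chain}.

\appendix

\section{Preliminaries}\label{appA}

\subsection{Generalized inverses}

Let $A$ be a linear map on a vector space, and fix complements of $\ker A$ and $\ran A$. The generalized inverse $A^g$ is the inverse of $A:[\ker A]_\complement\to\ran A$, extended by zero on $[\ran A]_\complement$. Hence $AA^gy=y$ for $y\in\ran A$, and the solutions of $Ax=y$ are then the vectors $A^gy+k$ with $k\in\ker A$. If $A$ is a bounded operator on a Banach space, and its range and both complements are closed, then $A^g$ is bounded.

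\subsection{Facts from analysis}

We use the open mapping theorem in the following form. For a bounded linear surjection between Banach spaces, there is a constant $c$ such that every $y$ has a preimage of norm at most $c\|y\|$.

We also use the basic theory of holomorphic functions with values in a Banach space. The inverse of an invertible holomorphic operator function is holomorphic. At an isolated singularity there is a Laurent series, whose principal part converges everywhere else, and the singularity is removable if the function is bounded near it. A function holomorphic on $D_{1+\eta}$ has a Maclaurin series that converges there, so its coefficients decay geometrically.

\section{Mathematical Appendix}\label{appB}

\subsection{Proof of the result in Section \ref{spole}}

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{propchain}}]
If $w^dA(w)^{-1}$ is holomorphic at $0$, the first $d+1$ Taylor coefficients of $w^dA(w)^{-1}y$ form a $d$-chain for $y$.

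Conversely, suppose that every $y$ has a $d$-chain. The first $d$ equations in \eqref{chain} define a closed subspace of $\mathcal E^{d+1}$, and the last defines a bounded map from this subspace onto $\mathcal E$. By the open mapping theorem, there is $c$ such that every $y$ has a chain with $\sum_j\|x_j\|\leq c\|y\|$. For any chain we have
\begin{equation}\label{basic}
x(w)=w^dA(w)^{-1}\big(y+w\,r(w)\big),\qquad r(w)=\sum_{i+j>d}w^{i+j-d-1}A_ix_j,
\end{equation}
because $A(w)x(w)=w^dy+w^{d+1}r(w)$. Let $a=\sum_i\|A_i\|$ and $m(w)=\|w^dA(w)^{-1}\|$. For $|w|\leq1$, our chosen chain satisfies $\|x(w)\|\leq c\|y\|$ and $\|r(w)\|\leq ac\|y\|$. Taking the supremum over $\|y\|\leq1$ in \eqref{basic} gives
\[
m(w)\leq c+ac\,|w|\,m(w).
\]
Since $m(w)$ is finite, $m(w)\leq2c$ for all small $w\neq0$. The singularity of $w^dA(w)^{-1}$ is therefore removable. Finally, the coefficients of $w^0$ and $w^1$ in \eqref{basic} are $x_0=U_0y$ and $x_1=U_1y+U_0r(0)$, which is \eqref{readoff}.
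\end{proof}

\subsection{Proofs of the results on the companion form}

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{proplin}}]
(i) The last $p-1$ rows of $\PPhi(z)x=y$ say that $x_j=z^{j-1}x_1+\sum_{i=2}^jz^{j-i}y_i$. Substituting these into the first row, we find that
\begin{equation}\label{elim}
\PPhi(z)x=y\quad\Longleftrightarrow\quad x=J(z)x_1+C(z)y\ \text{ and }\ \Phi(z)x_1=F(z)y,
\end{equation}
where $J$, $C$ and $F$ are operator polynomials with $\Pi J(z)=I$, $\Pi C(z)=0$ and $F(z)\Pi^*=I$. Thus, wherever $\Phi(z)$ is invertible, $\PPhi(z)^{-1}=J(z)\Phi(z)^{-1}F(z)+C(z)$ and $\Pi\PPhi(z)^{-1}\Pi^*=\Phi(z)^{-1}$. These two identities show that the singularities have the same order.

(ii) Apply Proposition \ref{propchain} to $\PPhi(1+w)=S-wT$, noting that $Tx=x$ on $\ker S$. The equations for a 1-chain are $Sx_0=0$ and $y=Sx_1-x_0$. Those for a 2-chain are $Sx_0=0$, $Sx_1=x_0$ and $y=S(x_1+x_2)-x_1$. In both cases, $y$ has a $d$-chain exactly when $y\in\ran S+\ker S^d$.

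(iii) The operators $\NN_j$, $P$ and $H(z)$ commute with $T$, because $\PPhi(z)^{-1}$ does. With $u=1-z$, the identity $\PPhi(z)\PPhi(z)^{-1}=I$ reads
\[
(S+uT)\big({-\NN_{-2}u^{-2}}+\NN_{-1}u^{-1}+H(z)\big)=I.
\]
Separating the negative powers of $u$ from the rest gives
\[
S\NN_{-2}=0,\qquad S\NN_{-1}=T\NN_{-2},\qquad (I-zT)H(z)=I-P.
\]
The first equation gives $T\NN_{-2}=\NN_{-2}$. By the second, $SP=T^2\NN_{-2}=\NN_{-2}$ and $\NN_{-1}=(S+T)\NN_{-1}=\NN_{-2}+P$. The third shows that the Maclaurin coefficients of $H$ are $T^j(I-P)$. This proves \eqref{laurent}. Both $H(z)$ and $(1-z)^\kappa\PPhi(z)^{-1}$ are holomorphic on $D_{1+\eta}$, which gives the convergence claims.

It remains to identify $P$. From $SP=\NN_{-2}$ we get $S^\kappa P=0$, and so
\begin{equation}\label{powers}
T^jP=(I-S)^jP=P-j\NN_{-2},\qquad j\geq0.
\end{equation}
Hence $(P-j\NN_{-2})(I-P)=PT^j(I-P)$. The left side is affine in $j$ and the right side tends to zero, so $P(I-P)=0$. Since $I-P=SH(1)$, we now have $I-P=(I-P)^\kappa=S^\kappa H(1)^\kappa=H(1)^\kappa S^\kappa$. Thus $\ker P\subset\ran S^\kappa$ and $\ker S^\kappa\subset\ran P$. The reverse inclusions follow from $PS^\kappa=S^\kappa P=0$.
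\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{propsol}}]
(i) By definition, $\nnu_t=T\nnu_{t-1}+(I-P)\Pi^*\varepsilon_t$. Subtracting this from the companion form and iterating, we obtain
\[
\XX_t-\nnu_t=T^t(\XX_0-\nnu_0)+\sum_{s=1}^tT^{t-s}P\Pi^*\varepsilon_s.
\]
By \eqref{powers} and $P\nnu_0=0$, the first term on the right is $(P-t\NN_{-2})\XX_0+T^t(I-P)(\XX_0-\nnu_0)$. In the sum, $T^{t-s}P=(\NN_{-2}+P)-(t-s+1)\NN_{-2}$. Since $\sum_{s=1}^t(t-s+1)\varepsilon_s=\sum_{r=1}^t\sum_{s=1}^r\varepsilon_s$, applying $\Pi$ gives \eqref{rep}. The claims about $\rho_t$ follow from the decay of $T^t(I-P)$ and from $(I-P)\nnu_0=\nnu_0$.

(ii) Suppose that $\kappa=d$, and take $\XX_0=\nnu_0$. By \eqref{rep} and \eqref{laurentphi}, $\Delta^dX_t=\Theta(L)\varepsilon_t$ for $t\geq d$, where $\Theta(z)=(1-z)^d\Phi(z)^{-1}$. This function is holomorphic on $D_{1+\eta}$ and nonzero at $z=1$, so the solution is I($d$).

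Conversely, let an I($d$) solution be given, with $\Theta$ as in Definition \ref{defid}. Write $\Phi(z)\Theta(z)-(1-z)^dI=\sum_j\Gamma_jz^j$. Applying $\Delta^d$ to \eqref{arlaw} gives $\sum_j\Gamma_j\varepsilon_{t-j}=0$ for large $t$. By independence, $\sum_jE|f(\Gamma_j\varepsilon_0)|^2=0$ for every $f\in\B'$, and positive definiteness forces $\Gamma_j=0$ for all $j$. Thus
\[
\Phi(1+w)\Theta(1+w)=(-w)^dI,\qquad -1\leq w\leq0.
\]
Because $\sum_jj^d\|\Theta_j\|<\infty$, the function $\Theta$ is $d$ times continuously differentiable on $[0,1]$. Let $\Theta_*(w)$ be the Taylor polynomial of degree $d$ of $\Theta(1+w)$ at $w=0$. The polynomial $\Phi(1+w)\Theta_*(w)-(-w)^dI$ is $o(|w|^d)$ as $w\uparrow0$, so it is divisible by $w^{d+1}$. The coefficients of $(-1)^d\Theta_*(w)y$ therefore form a $d$-chain for $y$. Proposition \ref{propchain} gives $\kappa\leq d$ and $U_0=(-1)^d\Theta(1)\neq0$, so $\kappa=d$.
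\end{proof}

\subsection{Proofs of the I(1) and I(2) representations}

In both proofs, chains refer to $A(w)=\Phi(1+w)$. By \eqref{laurentphi}, the coefficients in Proposition \ref{propchain} are $U_0=-\Upsilon_{-1}$ when $d=\kappa=1$, and $U_0=\Upsilon_{-2}$, $U_1=-\Upsilon_{-1}$ when $d=\kappa=2$.

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{propi1}}]
Proposition \ref{proplin} gives (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) $\Rightarrow$ (i), and Proposition \ref{propsol} gives (i) $\Leftrightarrow$ (vi). Under (i) we have $\NN_{-2}=0$, so the expansion and the representation are \eqref{laurent} and \eqref{rep}.

Fix any complements. The equations for a 1-chain are $A_0x_0=0$ and $A_1x_0+A_0x_1=y$. Hence $x_0$ begins a 1-chain for $y$ if and only if
\[
x_0\in\ker A_0\quad\text{and}\quad\Lambda_1x_0=Q_1y.
\]
By Proposition \ref{propchain}, $\kappa=1$ if and only if $\Lambda_1$ is surjective. In that case \eqref{readoff} says that the only solution $x_0$ is $U_0y$. So $\Lambda_1$ is also injective, and $U_0=\Lambda_1^{-1}Q_1$. This proves (i) $\Rightarrow$ (iv) $\Rightarrow$ (v) $\Rightarrow$ (i) and \eqref{ups1}.
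\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{propi2}}]
Since the I(1) condition fails, $\kappa=2$ is equivalent to $\kappa\leq2$. Proposition \ref{propsol} gives (i) $\Leftrightarrow$ (vi).

\medskip\noindent 1. The I(2) condition. For any choice of $S^g$,
\[
\ker S^2=\ker S+S^g\mathcal K.
\]
Indeed, $x\in\ker S^2$ means that $Sx\in\mathcal K$, and the solutions of $Sx=k$ are $S^gk+\ker S$. By Proposition \ref{proplin}(ii), $\kappa\leq2$ is therefore equivalent to $\B^p=(\ran S+\ker S)+S^g\mathcal K$. This proves (iii) $\Rightarrow$ (i).

Now let $\kappa=2$. Then $\NN_{-2}=SP$ is nonzero and has range $S\ker S^2=\mathcal K$, so $\mathcal K\neq\{0\}$. It vanishes on $\ran S+\ker S$, because $\NN_{-2}=PS$ and $PS^2=0$. On the other hand, $\NN_{-2}S^gk=SS^gk=k$ for $k\in\mathcal K$. The sum is thus direct, and (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii).

\medskip\noindent 2. The Johansen condition. Fix any complements. The first two equations for a 2-chain are $A_0x_0=0$ and $A_1x_0+A_0x_1=0$. They hold exactly when $x_0\in\K$ and $x_1=k-G_0A_1x_0$ for some $k\in\ker A_0$. The third equation then becomes
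\begin{equation}\label{third}
y-M_2x_0=A_1k+A_0x_2.
\end{equation}
As $k$ and $x_2$ vary, the right side ranges over $A_1\ker A_0+\ran A_0=\ker Q_2$. Hence $x_0$ begins a 2-chain for $y$ if and only if
\[
x_0\in\K\quad\text{and}\quad\Lambda_2x_0=Q_2y.
\]
By Proposition \ref{propchain}, $\kappa\leq2$ if and only if $\Lambda_2$ is surjective. In that case the only solution $x_0$ is $U_0y$, so $\Lambda_2$ is bijective and $\Upsilon_{-2}=U_0=\Lambda_2^{-1}Q_2$. This proves (i) $\Rightarrow$ (iv) $\Rightarrow$ (v) $\Rightarrow$ (i).

\medskip\noindent 3. Formula for $\Upsilon_{-1}$. Given $y$, put $x_0=\Upsilon_{-2}y$ and $v=y-M_2x_0$. Then $v\in\ker Q_2=\ran A_0\oplus\R$, so $v-A_1G_1v\in\ran A_0$ by the definition of $G_1$. Thus \eqref{third} is solved by $k=G_1v$ and $x_2=G_0(v-A_1G_1v)$, and then $x_1=G_1v-G_0A_1x_0$. For this chain,
\[
A_3x_0+A_2x_1+A_1x_2=(A_3-A_2G_0A_1)x_0+(A_1G_0+M_2G_1)v.
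\]
Since $A_3-A_2G_0A_1=M_3-M_2G_0A_1$, the second formula in \eqref{readoff} gives
\[
\Upsilon_{-1}y=-G_1v+G_0A_1x_0+\Upsilon_{-2}\big[(M_3-M_2G_0A_1)x_0+(A_1G_0+M_2G_1)v\big].
\]
Substituting $x_0=\Upsilon_{-2}y$ and $v=(I-M_2\Upsilon_{-2})y$ yields \eqref{ups2}. The four terms are the stated blocks because $\Upsilon_{-2}=P_\K\Upsilon_{-2}Q_2$ and $P_\K G_i=G_iQ_2=0$ for $i=0,1$.
\end{proof}

\subsection{A detail for Remark \ref{remclosed}}\label{appclosed}

Suppose that $G_0$ is bounded, and put $S^-=J(1)G_0F(1)+C(1)$. If $y\in\ran S$, then \eqref{elim} shows that $F(1)y\in\ran A_0$ and that $SS^-y=y$. Thus $SS^-S=S$, so $SS^-$ and $I-S^-S$ are bounded projections onto $\ran S$ and $\ker S$. Both subspaces therefore have closed complements in $\B^p$.

\end{document}
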